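# Learning Probabilistic Systems from Trees in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of actively learning a non-deterministic probabilistic system, up to strong simulation equivalence, from stochastic trees. Komuravelli, Păsăreanu and Clarke showed that equivalence queries suffice against a restricted teacher, with a bound on the number of rounds that can be doubly exponential. We drop the restriction and prove matching upper and lower bounds on both rounds and time. In particular, targets of $s$ bits take time $2^{\Theta(s)}$. We then show that this cost comes from the teacher's freedom to choose which of its two simulation checks to report. If it returns a negative counterexample whenever one exists, an equivalent system with the minimum number of states can be learnt in polynomial time. This rests on a polynomial-time algorithm with membership and equivalence queries in which every conjecture is a minimum state system consistent with all previous answers. We apply the algorithm to assume-guarantee verification.

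**Index Terms.** probabilistic transition system, simulation, active learning, stochastic tree, query complexity, assume-guarantee

## I. Introduction

This paper is about the cost of learning a non-deterministic *Labeled Probabilistic Transition System* (LPTS) from stochastic trees. The problem was posed by Komuravelli, Păsăreanu and Clarke [11], in order to generate assumptions for the compositional verification of strong simulation [16]. In their framework a learner conjectures an LPTS $H$. A teacher either confirms that $H$ is simulation equivalent to the target $U$, or returns a tree simulated by only one of the two. The tree is *positive* if $U$ simulates it and *negative* otherwise.

Theorem 5 of [11] says that learning is possible when the teacher is *friendly*, that is, when its trees are pieces of the unfolding of $U$ or $H$. The bound given there is $O(n2^{mn^{c+1}})$ rounds, for a target with $n$ states, $m$ transitions and supports of size at most $c$. Theorem 6 of [11] says that learning becomes impossible if every conjecture must have the fewest states possible. For that problem the authors give a semi-algorithm and ask for conditions on the teacher that restore termination. They leave out membership queries, because the learner would have to invent the probabilities in them.

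We first settle the complexity of their framework with no condition on the teacher (Section IV-A). We then show that membership queries can be put to use, and that they give a polynomial-time algorithm all of whose conjectures have the fewest states possible (Section IV-B). This is our main result. It gives polynomial time from equivalence queries alone, provided the teacher looks for a negative counterexample first (Section IV-C).

In the table below, $s$ is the bit size of $U$ and $t\le mc$ is the total size of its supports. Further, $\ell$ bounds the size of the counterexamples, and $w$ bounds the number of transitions at the root of a negative one. Time bounds allow a factor polynomial in $\ell$.

| Setting | In [11] | Here |
|---|---|---|
| Any teacher | no algorithm | time $2^{\Theta(s)}$; $O(ws+\log\ell)$ rounds, and $\Omega(ws)$ are needed for $w$ up to exponential in $s$ |
| Friendly teacher | $O(n2^{mn^{c+1}})$ rounds | as above, and $2^{\Theta(t\log t)}$ rounds |
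| Negative-first teacher | not considered | polynomial time, minimum state output |
| Minimum state conjectures | semi-algorithm | polynomial time with membership queries, at most $4s$ conjectures |

Theorem 4 of [11] states that the problem is undecidable for an unrestricted teacher. The teacher in that proof changes the target each time it is identified, so the argument does not apply to a fixed target. Here the target is always fixed and, as in [11], has rational probabilities. Termination then follows from Gold's enumeration method [8], and the content of the first row lies in the bounds.

The algorithms of [11] partition the states of the samples. Ours partitions the unseen states of the target, according to which subtrees of the samples they simulate. To find a transition of the resulting quotient, we enlarge a distribution until the target stops simulating it. To examine a successor of that transition, we attach a subtree to a very small part of its probability.

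**Other Related Work.** Our learning loop follows Angluin's L\* [1]. We keep all subtrees of a counterexample, as Maler and Pnueli [13] keep all suffixes. Enlarging an example until it is extremal is the idea behind the learning of monotone DNF [2]. Barlocco, Kupke and Rot [6] learn quotients of coalgebras by subformula-closed sets of tests. Their learner can evaluate tests at individual states of the target and read off successors, whereas ours gets only yes/no answers about the start state.

Chaki et al. [7] treat non-probabilistic simulation by learning a deterministic tree automaton, which can be exponentially larger than the system. Tappler et al. [17] learn deterministic Markov decision processes. He et al. [10] learn weighted assumptions for probabilistic safety properties. We know of no earlier polynomial-time algorithm for LPTSes under simulation.

Our upper bound on rounds adapts the biased majority vote behind the consistency dimension bounds of Balcázar et al. [5]; see also [9]. Our lower bound on time uses Angluin's approximate fingerprints [3]. She used them to exclude polynomial time for finite automata, and our construction gives the exact order of the exponent.

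## II. Preliminaries

**Systems and Simulation.** $\mathit{Dist}(S)$ is the set of finitely supported distributions on $S$ with rational probabilities. We write $\mathit{Supp}(\mu)$ for the support of $\mu$ and $\delta_u$ for the point mass at $u$. An LPTS $L=\langle S_L,s^0_L,\alpha_L,\tau_L\rangle$ consists of a finite set of states, a start state, a finite set of actions, and a finite set of transitions $u\xrightarrow{a}\mu$ with $\mu\in\mathit{Dist}(S_L)$. Its size $\|L\|$ is the length of a binary encoding that lists the states and transitions, with the non-zero probabilities written as fractions.

**Definition 1 (Strong Simulation [16]).** For a relation $R$, write $\nu\sqsubseteq_R\mu$ if there is a *weight function*, that is, a distribution on $R$ with marginals $\nu$ and $\mu$. $R$ is a *strong simulation* if, whenever $uRv$ and $u\xrightarrow{a}\nu$, there is $v\xrightarrow{a}\mu$ with $\nu\sqsubseteq_R\mu$. The largest strong simulation is denoted $\preceq$. LPTSes are compared through their start states, and $L\simeq L'$ means $L\preceq L'$ and $L'\preceq L$.

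A *tree* is a tree-shaped LPTS. Its *width* is the number of transitions at its root. An *execution mapping* from a tree to $L$ sends the root to $s_L^0$ and every transition to a transition of $L$ on the same action, injectively on the support and preserving probabilities. We use the following known facts.

**Lemma 1.**

(a) $\preceq$ is a preorder [16], decidable in polynomial time [4].

(b) $\nu\sqsubseteq_R\mu$ iff $\nu(A)\le\mu(R(A))$ for every set $A$ [18].

(c) If $L\not\preceq L'$, there is a tree $T$ with $T\preceq L$ and $T\not\preceq L'$, and it can be chosen to have an execution mapping to $L$ [11], [12].

**Terms.** Inductively, a *term* is a finite set of tests, and a *test* is an expression $a.\nu$, where $a$ is an action and $\nu$ is a distribution on terms. The empty term is a leaf. A term is an acyclic LPTS whose states are its subterms, with $X\xrightarrow{a}\nu$ for each $a.\nu\in X$.

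Merging identical subtrees turns a tree into a term, unfolding turns a term into a tree, and both operations preserve $\simeq$. Trees may thus be exchanged with their subtrees shared, as in [14]. For any state $u$,

$$X\preceq u\iff\text{for every }a.\nu\in X\text{ there is }u\xrightarrow{a}\mu\text{ with }\nu\sqsubseteq_\preceq\mu .$$

In particular, $X\cup Y\preceq u$ iff $X\preceq u$ and $Y\preceq u$.

A set $F$ of tests is *closed* if $a.\nu\in F$ and $Y\in\mathit{Supp}(\nu)$ imply $Y\subseteq F$. The least closed set containing the tests of $X$ is $\mathit{sub}(X)$.

**Queries.** The target $U$ has $n$ states and $m$ transitions, and $D$ is the least common denominator of its probabilities. Thus $n+m\le\|U\|$ and $\log_2D\le\|U\|$. The learner is deterministic and knows none of these numbers.

A *membership query* asks whether $X\preceq U$ for a term $X$. An *equivalence query*, or *round*, conjectures an LPTS $H$. Unless $H\simeq U$, the teacher returns a tree on which $H$ and $U$ disagree. The *samples* are the counterexamples and membership queries so far. An LPTS is *consistent* if it simulates exactly those samples that $U$ simulates. As in [11], all conjectures must be consistent. Time bounds hold at every moment of a run, with $\ell$ the size of the largest counterexample received up to that moment.

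## III. Building a Consistent LPTS

In this section $F$ is a finite closed set of tests, and $d$ is the least common denominator of the probabilities in $F$. We use membership queries to build a small LPTS that agrees with $U$ on all subsets of $F$. For now, assume that the learner knows an integer $K\ge D$. Section IV removes this assumption.

### A. Using Tests to Partition the Target

The *row* of a state $u$ is $\mathit{row}(u)=\{f\in F:\{f\}\preceq u\}$. So for $X\subseteq F$ we have $X\preceq u$ iff $X\subseteq\mathit{row}(u)$. Let $\mathit{lift}(\mu)\in\mathit{Dist}(2^F)$ be the image of $\mu$ under $\mathit{row}$. We add the subscript $F$ when needed. For $\nu,\rho\in\mathit{Dist}(2^F)$, write $\nu\le\rho$ for $\nu\sqsubseteq_\subseteq\rho$.

**Lemma 2.** (a) For $\nu\in\mathit{Dist}(2^F)$, we have $\nu\sqsubseteq_\preceq\mu$ iff $\nu\le\mathit{lift}(\mu)$.

(b) $\le$ is a partial order, and every weight function for $\rho\le\rho$ is supported on pairs $(r,r)$.

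*Proof.* (a) In one direction, add up the weights sent to states with the same row. In the other, divide the weight sent to a row among its states in proportion to $\mu$.

(b) Transitivity follows from Lemma 1(b). A weight function for $\nu\le\rho$ moves weight only to supersets. So the mean cardinality under $\rho$ exceeds that under $\nu$ unless no weight moves. This gives antisymmetry and the last claim. ∎

**Definition 2 (Quotient, Fragment).** The states of $U/F$ are the rows of the states of $U$, and its start state is $\mathit{row}(s_U^0)$. It has a transition $\mathit{row}(u)\xrightarrow{a}\mathit{lift}(\mu)$ for each $u\xrightarrow{a}\mu$ in $U$.

A *fragment* of $U/F$ consists of the start state, some of the transitions, and the states occurring in them. It is *complete* if, for each of its states $r$ and each $a.\nu\in r$, it has a transition $r\xrightarrow{a}\rho$ with $\nu\le\rho$.

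A fragment has at most $n$ states and $m$ transitions.

**Lemma 3.** If $H$ is a complete fragment of $U/F$ and $X\subseteq F$, then $X\preceq H$ iff $X\preceq U$.

*Proof.* We show, by induction on the height of $f=a.\nu\in F$, that a state $r$ of $H$ simulates $\{f\}$ iff $f\in r$. The lemma follows by taking $r$ to be the start state.

By closure and induction, a state $r'$ of $H$ simulates $Y\in\mathit{Supp}(\nu)$ iff $Y\subseteq r'$. Hence $r$ simulates $\{f\}$ iff $H$ has a transition $r\xrightarrow{a}\rho$ with $\nu\le\rho$. If $f\in r$, completeness supplies one. Conversely, such a transition comes from some $u\xrightarrow{a}\mu$ with $\mathit{row}(u)=r$, and Lemma 2(a) gives $f\in\mathit{row}(u)$. ∎

### B. Using Membership Queries to Find Transitions

A membership query concerns only the start state. We reach other states by placing a term inside a larger one.

**Definition 3 (Context).** A *context* is an expression with a hole and a parameter $\varepsilon$. It is obtained from the trivial context $C[X]=X$ by steps of two kinds:

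$$\begin{aligned}
\text{guard:}\quad &C'[X]=C\big[\,r\cup\{a.\rho\}\cup X\,\big],\\
\text{descent:}\quad &C'[X]=C\big[\{a.(\rho-\varepsilon\delta_r+\varepsilon\delta_{r\cup X})\}\big].
\end{aligned}$$

Here $r\subseteq F$ and $\rho\in\mathit{Dist}(2^F)$, and a descent requires $\rho(r)\ge\varepsilon$. We write $C^\varepsilon$ to display the parameter, which is $1/K$ by default.

$C$ *selects* a set $S_C\subseteq S_U$ if, for all terms $X$ and all rational $0<\varepsilon\le1/D$,

$$C^\varepsilon[X]\preceq U\iff X\preceq u\text{ for some }u\in S_C .$$

It is a *probe for $r$* if, in addition, $S_C$ is non-empty and all its states have row $r$.

The trivial context selects $\{s^0_U\}$. Each context constructed below comes with a specific set $S_C$, which it continues to select when $F$ grows. Put

$$\Delta(C,a)=\{\mathit{lift}(\mu):u\in S_C,\ u\xrightarrow{a}\mu\}.$$

Call $\nu\in\mathit{Dist}(2^F)$ *feasible* for $(C,a)$ if $\nu\le\rho$ for some $\rho\in\Delta(C,a)$. Feasibility is closed downwards under $\le$. By Lemma 2(a), it is decided by the membership query $C[\{a.\nu\}]$.

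**Lemma 4.** Let $\rho$ be maximal in $\Delta(C,a)$ and let $r\in\mathit{Supp}(\rho)$. The context $C'$ obtained by the descent with $a,\rho,r$ is a probe for $r$.

*Proof.* Every positive probability in $U$ is at least $1/D\ge\varepsilon$, so the descent is allowed. Let $S'$ consist of the states $v$ of row $r$ for which there is $u\xrightarrow{a}\mu$ with $u\in S_C$, $\mathit{lift}(\mu)=\rho$ and $\mu(v)>0$. This set is non-empty. We show that $C'$ selects it.

Suppose $X\preceq v$ for such $v$ and $\mu$. Take the weight function that gives $\mu(v')$ to each pair $(\mathit{row}(v'),v')$. Move weight $\varepsilon\le\mu(v)$ from $(r,v)$ to $(r\cup X,v)$. The result shows $C'[X]\preceq U$.

Conversely, suppose $C'[X]\preceq U$. Then some $u\xrightarrow{a}\mu$ with $u\in S_C$ has a weight function for $\rho-\varepsilon\delta_r+\varepsilon\delta_{r\cup X}\sqsubseteq_\preceq\mu$. Take a portion $\varepsilon$ of the weight leaving $r\cup X$, and let $v$ be a state that receives some of it. Then $X\preceq v$.

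Relabelling this portion as leaving $r$ gives a weight function for $\rho\sqsubseteq_\preceq\mu$. So $\rho\le\mathit{lift}(\mu)$, and equality holds by maximality. By Lemma 2(b), weight leaving $r$ reaches only states of row $r$. Hence $v\in S'$. ∎

Next we raise a feasible distribution to a maximal one.

**Algorithm** $\mathrm{Saturate}(C,a,\nu)$. Let $\gamma$ be the unprocessed part of $\nu$, initially all of it. Repeat the following until $\gamma=0$, then return $\nu$.

1. Pick $X$ with $\gamma(X)>0$. For $X\subseteq Y\subseteq F$, write $\nu_{Y,x}=\nu-x\delta_X+x\delta_Y$.
2. Start with $Y=X$. For each $f\in F$ in turn, add $f$ to $Y$ if $\nu_{Y\cup\{f\},\,1/(dK)}$ is feasible.
3. By binary search, find the largest multiple $z$ of $1/(2K^2)$ in $[0,d\gamma(X)]$ for which $\nu_{Y,z/d}$ is feasible. Define $\theta$ by letting $d\theta$ be the fraction of denominator at most $K$ in $[z,z+1/(2K^2))$.
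4. Replace $\nu$ by $\nu_{Y,\theta}$ and subtract $\theta$ from $\gamma(X)$.

There is at most one fraction as in step 3. Continued fractions find it, or show that there is none, in polynomial time [15, Sec. 6.1].

**Lemma 5.** Let $\nu$ be feasible, with probabilities in $\frac1{dD}\mathbb Z$. Then Saturate returns a maximal $\rho\in\Delta(C,a)$ with $\nu\le\rho$. In every iteration $0<\theta\le\gamma(X)$ and $d\theta\in\frac1D\mathbb Z$. At most $n$ different sets $Y$ reach step 3, and no pair $(X,Y)$ does so twice.

*Proof Sketch.* View $\nu$ as $dD$ atoms of equal weight. An iteration enlarges one atom as far as possible and then does the same to as many copies of it as possible. Such atoms can never be enlarged again, so they are rows of the final distribution. Appendix A has the full proof. ∎

A *witness* for a transition $r\xrightarrow{a}\rho$ of $U/F$ is a probe $C$ for $r$ such that $\rho$ is maximal in $\Delta(C,a)$. By Lemma 4, a witness yields a probe for every state occurring in the transition.

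**Algorithm** $\mathrm{Extract}(C,a,\nu)$. Let $\rho=\mathrm{Saturate}(C,a,\nu)$. By one greedy pass over $F$, find a maximal $r\subseteq F$ with $C[r\cup\{a.\rho\}]\preceq U$. Return $r\xrightarrow{a}\rho$ and the context $C^*[X]=C[r\cup\{a.\rho\}\cup X]$.

**Lemma 6.** For $\nu$ as in Lemma 5, the transition returned is the image in $U/F$ of some $u\xrightarrow{a}\mu$ with $u\in S_C$. Moreover $\nu\le\rho$, and $C^*$ is a witness for the transition.

*Proof.* $C^*$ selects the non-empty set of those $u\in S_C$ that simulate $r\cup\{a.\rho\}$. Each such $u$ has row $r$, by maximality of $r$. It also has a transition $u\xrightarrow{a}\mu$ with $\rho\le\mathit{lift}(\mu)$, where equality holds by maximality of $\rho$. Thus $\rho\in\Delta(C^*,a)\subseteq\Delta(C,a)$, and $\rho$ is maximal in the smaller set too. ∎

**Algorithm** $\mathrm{Build}(F,H_0)$. The optional argument $H_0$ is a fragment of $U/F_0$, for a closed $F_0\subseteq F$, with a witness for each transition.

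1. Query $\{f\}$ for each $f\in F$. This gives the start state, with the trivial context as its probe.
2. For each transition $r\xrightarrow{a}\rho$ of $H_0$, with witness $C$, call $\mathrm{Extract}(C,a,\rho)$.
3. For each stored state $r$, including those stored during this step, and each $a.\nu\in r$, call $\mathrm{Extract}(C,a,\nu)$, where $C$ is the probe of $r$.

All calls use $F$. Each new transition is stored with its witness, and each new state occurring in it is stored with the probe that the witness yields.

**Lemma 7.** Build returns a complete fragment $H$ of $U/F$. If $H_0$ disagrees with $U$ on some $X\subseteq F$, then

$$|S_{U/F}|+|\tau_H|>|S_{U/F_0}|+|\tau_{H_0}|.$$

*Proof.* Every distribution passed to Extract is feasible and has probabilities in $\frac1D\mathbb Z$ or $\frac1d\mathbb Z$, so Lemma 6 applies. A call in step 3 uses a probe for $r$ and therefore returns a transition from $r$. This gives completeness.

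The map $\pi(r)=r\cap F_0$ sends the states of $U/F$ onto those of $U/F_0$, and transitions to transitions. Consider the call in step 2 for $r\xrightarrow{a}\rho$. It returns the image of some $u\xrightarrow{a}\mu$ with $u\in S_C$ and $\rho\le\mathit{lift}_F(\mu)$. Applying Lemma 2(a) for $F$ and then for $F_0$ gives $\rho\le\mathit{lift}_{F_0}(\mu)$. Since $C$ is a witness, $\mathit{row}_{F_0}(u)=r$ and $\mathit{lift}_{F_0}(\mu)=\rho$.

So every transition of $H_0$ is the $\pi$-image of a transition of $H$, and neither summand decreases. If neither increases, $\pi$ is a bijection and restricts to an isomorphism from $H$ to $H_0$. This is impossible, because $H$ agrees with $U$ on $X$ by Lemma 3. ∎

For example, take the target used in Theorem 4 of [11]. After action $a$ it loops on $b$ with probability $\lambda$ and stops otherwise. Let $g=b.\delta_\emptyset$ and $f=a.(p\delta_{\{g\}}+(1-p)\delta_\emptyset)$, where $0<p<\lambda$, and let $F=\{f,g\}$. At the start state, Saturate moves weight $\lambda-p$ from $\emptyset$ to $\{g\}$. Under the probe for $\{g\}$, it raises $\delta_\emptyset$ to $\delta_{\{g\}}$, which closes the loop. The target is thus recovered from the single sample $\{f\}$.

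### C. Certifying the Number of States

The states found so far are distinct in $U$. An LPTS with finer probabilities might still explain the same answers with fewer states. The next lemma excludes this. It makes no assumption on $K$ or on what the context selects.

**Lemma 8.** Let $L$ be any LPTS, $C$ any context, $r\subseteq F$ and $J=|F|+1$. Suppose that

$$C^\varepsilon[r]\preceq L\quad\text{and}\quad C^{\varepsilon/J}[r\cup\{f\}]\not\preceq L\ \text{ for all }f\in F\setminus r. \tag{1}$$

Then some state of $L$ has row $r$.

*Proof.* Say that a family of terms $(Y_f)_{f\in F\setminus r}$ *covers* $Y$ if every state of $L$ that simulates $Y$ simulates some $Y_f$. If no state has row $r$, then $(r\cup\{f\})_f$ covers $r$. We show that covering survives each step of $C$, from the hole outwards, when we use $\varepsilon$ for $Y$ and $\varepsilon/J$ for the $Y_f$. At the start state of $L$ this contradicts (1).

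A guard adds the same tests to all the terms, so it preserves covering. For a descent with $a,\rho,r'$, take a transition $u\xrightarrow{a}\mu$ of $L$ and a weight function for $\rho-\varepsilon\delta_{r'}+\varepsilon\delta_{r'\cup Y}\sqsubseteq_\preceq\mu$. Take a portion $\varepsilon$ of the weight leaving $r'\cup Y$. Every state it reaches simulates some $r'\cup Y_f$. So for some $f$, at least $\varepsilon/J$ of the portion reaches states simulating $r'\cup Y_f$.

Relabel exactly $\varepsilon/J$ of that weight as leaving $r'\cup Y_f$, and the rest of the portion as leaving $r'$. This proves $\rho-\frac\varepsilon J\delta_{r'}+\frac\varepsilon J\delta_{r'\cup Y_f}\sqsubseteq_\preceq\mu$. ∎

## IV. Active Learning for LPTSes

The following two conditions are from [11].

**Condition 1 (Friendly Teacher).** Positive counterexamples have execution mappings to $U$, and negative ones have execution mappings to the conjecture.

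**Condition 2 (Learner).** No consistent LPTS has fewer states than the current conjecture.

### A. Using Equivalence Queries Alone

**Theorem 1.** Each of the following is achieved by a learner that asks only equivalence queries.

(a) Against any teacher, it learns $U$ in time $2^{O(\|U\|)}\mathit{poly}(\ell)$.

(b) Against any teacher, it learns $U$ in $O(\min\{2^{\|U\|},\,w\|U\|+\log\ell_+\})$ rounds. Here $w\ge1$ bounds the widths of the negative counterexamples and $\ell_+\ge1$ bounds the sizes of the positive ones. Neither is known in advance.

(c) Against a friendly teacher, it learns $U$ in $2^{O(t\log t)}$ rounds, where $t\ge2$ bounds the sum of the support sizes of the transitions of $U$.

*Proof Sketch.* Parts (a) and (c) enumerate candidates. For (b), conjecture the union of all small trees that almost all remaining candidates simulate. Appendix B has the full proof. ∎

These bounds are optimal up to constant factors, in the exponent where there is one, and up to the term $\log\ell_+$. This holds even for targets with no probabilistic or non-deterministic choice.

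**Theorem 2.** Let $q\ge4$ be a power of two and let $k=q\log_2q$. There are deterministic, non-probabilistic systems $U_x$, for $x\in\{0,1\}^k$, each with $4q$ states, seven actions and size $O(k)$, such that the following hold for every learner that asks only equivalence queries.

(a) For each integer $1\le w\le2^{k/2}$, there are a target $U_x$ and a friendly teacher that rejects at least $wk/16$ conjectures. In these rounds its positive counterexamples have size $\mathit{poly}(k)$ and its negative ones have width at most $w$.

(b) There are a target $U_x$ and a teacher that rejects every conjecture made in the learner's first $2^{k/8}$ steps. This teacher can be chosen to be friendly. It can also be chosen so that all its counterexamples in that period have size $\mathit{poly}(k)$.

*Proof Sketch.* Words can evaluate affine functions of $x$ on $U_x$. For (a), the teacher splits the candidates into $w$ groups and discards at most one group per round. For (b), a small conjecture that passes certain trivially true linear checks must also pass checks that almost no $x$ satisfies. Appendix C has the full proof. ∎

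Taking $w=2^{k/2}$ and noting that $t\le28q$ gives the lower bound that matches Theorem 1(c). Part (b) shows that polynomial time requires some condition on the teacher, and that Condition 1 is not enough.

### B. Using Membership Queries

Algorithm 1 runs in *phases*. A phase guesses a bound $B$ and uses $K=2^B$ and $\varepsilon=1/K$.

**Algorithm 1** Active Learning with Minimum State Conjectures.

```
 1: F ← ∅
 2: for B = 1, 2, 4, ... do
 3:    H ← Build(F)
 4:    repeat B times
 5:       for each state r of H, with probe C, ask the queries in (1);
          leave the phase unless (1) holds with L = U
 6:       if H disagrees with U on some sample then
 7:          X ← that sample
 8:       else
 9:          conjecture H; return H if it is accepted
10:          X ← the counterexample
11:       F ← F ∪ sub(X)
12:       H ← Build(F, H)
```

If the guess is too small, Lemmas 4–7 may not apply. The learner therefore also leaves the phase as soon as one of these *safeguards* fires.

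- A call of Saturate finds no $\theta$ with $0<\theta\le\gamma(X)$, or reaches step 3 with more than $B$ different sets $Y$, or repeats a pair $(X,Y)$ there.
- The number $E$ exceeds $K$. Here $E$ is the least common denominator of the numbers $d\theta$ found, and of the probabilities in the distributions returned, by Saturate during the phase.
- A call of Build stores more than $B$ states or more than $B$ transitions.

The set $F$ and the samples are kept from one phase to the next.

**Theorem 3.** For every LPTS $U$ and every choice of counterexamples, Algorithm 1 returns an LPTS with the least number of states among those simulation equivalent to $U$. It runs in time polynomial in $\|U\|$ and $\ell$, makes at most $4\|U\|$ conjectures, and satisfies Condition 2. If it is started with $B\ge\max(n+m,\log_2D)$, it makes at most $n+m$ conjectures.

*Proof.* Suppose $H$ is conjectured, in any phase. It is consistent by line 6. By line 5, every consistent LPTS $L$ satisfies (1) for each state $r$ of $H$. Lemma 8 gives $L$ a state of row $r$ for each such $r$, so $|S_L|\ge|S_H|$. This is Condition 2. Every LPTS equivalent to $U$ is consistent, so an accepted conjecture has the least number of states.

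Now consider a phase with $B\ge\max(n+m,\log_2D)$. Then $K\ge D$ and Section III applies. Each $H$ is a complete fragment of $U/F$, and line 5 succeeds because the contexts are probes. No safeguard fires, by Lemma 5, because $E$ divides $D$, and because fragments have at most $n$ states and $m$ transitions.

The quantity $|S_{U/F}|+|\tau_H|$ lies between $1$ and $n+m$. By Lemma 7, it increases at each execution of line 12. So the phase returns within $n+m$ iterations.

The first such phase has $B<2\|U\|$, so all phases together have fewer than $4\|U\|$ iterations. Appendix D shows that each iteration takes polynomial time, including in the earlier phases. ∎

### C. Using a Negative-First Teacher

**Condition 3 (Negative-First Teacher).** Whenever $H\not\preceq U$, the teacher returns a negative counterexample to the conjecture $H$.

Any teacher that checks $H\preceq U$ before $U\preceq H$ satisfies this condition. It need not be friendly.

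**Theorem 4.** Under Condition 3, a minimum state LPTS equivalent to $U$ can be learnt from equivalence queries alone, with all conjectures consistent, in time polynomial in $\|U\|$ and $\ell$.

*Proof.* Run Algorithm 1 and answer each membership query $X$ as follows. Let $Z$ be the union of $X$ and all positive samples so far. Then $Z\preceq U$ iff $X\preceq U$.

If $Z$ simulates a negative sample, the answer is no, by transitivity. Otherwise $Z$ is consistent, and we conjecture it. By Condition 3, the answer is no exactly when a negative counterexample comes back. If $Z$ is accepted, we answer yes and continue.

Any counterexample obtained in this way becomes a sample of size at most $\ell$. The term $Z$ itself is not recorded as a sample. The analysis of Theorem 3 therefore applies, with polynomial overhead per query. ∎

The auxiliary conjectures $Z$ need not satisfy Condition 2, so there is no conflict with Theorem 6 of [11].

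## V. Learning Assumptions for Compositional Reasoning

The application in [11] is the rule

$$\frac{L_1\parallel A\preceq P\qquad L_2\preceq A}{L_1\parallel L_2\preceq P},$$

where $\parallel$ is the parallel composition of [16] and $A$ has the alphabet of $L_2$. We need one fact: if $L\preceq L'$ and the two have the same alphabet, then $L_1\parallel L\preceq L_1\parallel L'$ [16].

**Teacher.** The target is $L_2$, and a membership query is a simulation check against $L_2$. A conjecture $A$ is handled as follows.

- If both premises hold, the conclusion holds and we stop.
- If the second premise fails, return a positive counterexample.
- If only the first fails and $A\preceq L_2$, the conclusion is false by the fact above, and we stop.
- Otherwise return a counterexample to $A\preceq L_2$. A spurious projected counterexample, as computed in [11], is one choice.

**Corollary 1.** With this teacher, Algorithm 1 started at $B=\|L_2\|$ decides $L_1\parallel L_2\preceq P$ after at most $|S_{L_2}|+|\tau_{L_2}|$ candidate assumptions. Each candidate satisfies Condition 2.

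*Proof.* Until it stops, the teacher is a correct teacher for $L_2$. It stops on every $A\simeq L_2$. Apply Theorem 3. ∎

This replaces the exponential bound on rounds in [11] by a linear one. The abstraction refinement method of [12] also needs only linearly many rounds, but it works directly on the states of $L_2$, which our learner never sees. We do not claim that the assumption found is the smallest one satisfying both premises.

## VI. Conclusion

Every LPTS can be learnt from equivalence queries against any teacher, and exponential time is both necessary and sufficient. Membership queries, or a teacher that reports negative counterexamples first, reduce the time to a polynomial and yield a minimum state result. With membership queries, every intermediate conjecture can have the minimum number of states as well.

We have not tried to optimize the number of membership queries. It remains open whether polynomial time is possible when the teacher always reports positive counterexamples first, and whether the method extends to weak simulation.

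## Appendix

### A. Proof of Lemma 5

Put $M=dD$. A distribution with probabilities in $\frac1M\mathbb Z$ is a multiset of $M$ subsets of $F$, which we call *atoms*. By Lemma 1(b) and Hall's marriage theorem, two such distributions satisfy $\nu\le\rho$ iff there is a bijection sending each atom of $\nu$ to an atom of $\rho$ that contains it.

An atom of a feasible distribution is *stuck* if replacing it by any proper superset within $F$ destroys feasibility. By downward closure, a stuck atom stays stuck when other atoms are enlarged.

We maintain three invariants: $\nu$ is feasible, $\nu$ and $\gamma$ have values in $\frac1M\mathbb Z$, and all atoms outside $\gamma$ are stuck.

Consider one iteration. For $X\subseteq Y\subseteq F$, the set of $x\in[0,\gamma(X)]$ for which $\nu_{Y,x}$ is feasible contains $0$ and is closed downwards. For a fixed $\rho'\in\Delta(C,a)$, Lemma 1(b) expresses $\nu_{Y,x}\le\rho'$ by finitely many inequalities $ex\le e'$, with $e\in\{-1,0,1\}$ and $e'\in\frac1M\mathbb Z$. So the set is an interval $[0,\theta(Y)]$ with $\theta(Y)\in\frac1M\mathbb Z$.

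Since $1/(dK)\le1/M$, a query in step 2 succeeds iff $\theta(Y\cup\{f\})>0$. The function $\theta(\cdot)$ is non-increasing, and $\theta(X)=\gamma(X)>0$. Hence step 2 ends with a maximal $Y$ such that $\theta(Y)>0$. The number $d\theta(Y)$ has denominator dividing $D$ and lies in the interval of step 3. Therefore $\theta=\theta(Y)$.

Step 4 preserves the first two invariants. Suppose that an atom just processed could be enlarged from $Y$ to some $Y'\supsetneq Y$. Then $\nu_{Y',1/M}$ was feasible by downward closure, contradicting the maximality of $Y$. So the third invariant is preserved too.

Every iteration processes at least one atom. The procedure therefore ends with a feasible $\rho$ that lies above the input and has all its atoms stuck. Take any $\rho'\in\Delta(C,a)$ with $\rho\le\rho'$. In the corresponding bijection each atom equals its partner, since otherwise it could be enlarged. So $\rho'=\rho$. Thus $\rho$ belongs to $\Delta(C,a)$ and is maximal there.

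Processed atoms never change. Hence each $Y$ that reaches step 3 lies in $\mathit{Supp}(\rho)$, which has at most $n$ elements. Finally, suppose a pair $(X,Y)$ occurs twice. Then $\theta+1/M\le\gamma(X)$ held at the first occurrence. The distribution after the second occurrence lies above the distribution $\nu_{Y,\theta+1/M}$ of the first, which was therefore feasible. This contradicts $\theta=\theta(Y)$. ∎

### B. Proof of Theorem 1

(a) Go through the binary strings in order of length, and conjecture each one that encodes a consistent LPTS. Since $U$ is always consistent, fewer than $2^{\|U\|+1}$ strings are examined. Each is checked against fewer than $2^{\|U\|+1}$ samples, in polynomial time per check.

(b) Alternate the conjectures of (a) with the following ones. Let $B$ be the least power of two for which the set $V$ of consistent encodings of length at most $B$ is non-empty. Then $B<2\|U\|$. Let $w'$ be the largest width of a negative counterexample so far, and $\ell'$ the largest size of a positive one, both taken to be at least $1$.

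Call a term *popular* if a fraction at least $1-1/(4w')$ of $V$ simulates it. Conjecture the union $H$ of all popular trees and terms of size at most $2\ell'$.

Suppose $N\preceq H$ and $N$ has width at most $2w'$. Each root transition of $N$ is simulated by a single test of $H$, and is therefore popular. By the union bound, at least half of $V$ simulates $N$.

No member of $V$ simulates an earlier negative counterexample, so $H$ simulates none either. Earlier positive counterexamples are popular and small enough to be part of $H$. Thus $H$ is consistent. A counterexample to $H$ falls under one of four cases.

1. It is positive, of size more than $2\ell'$. This happens at most $\log_2\ell_+$ times.
2. It is negative, of width more than $2w'$. This happens at most $\log_2w$ times.
3. It is any other positive tree. Then it is not popular, so it removes more than a fraction $1/(4w)$ of $V$.
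4. It is any other negative tree. Then it removes at least half of $V$.

Since $|V|<2^{B+1}$, cases 3 and 4 occur $O(wB)$ times for each value of $B$. Summing over $B$ gives $O(w\|U\|+\log\ell_+)$ rounds. The alternation with (a) gives the other bound.

(c) A *candidate of weight $j$* is an LPTS whose states are among $0,\dots,j$, whose support sizes sum to $j$, and whose actions and probabilities all occur in positive counterexamples received so far. Always conjecture a consistent candidate of least weight.

Consider the part of $U$ formed by the start state and the transitions used by the execution mappings of the positive counterexamples. It simulates those counterexamples and is simulated by $U$, so it is consistent. After renaming its states, it is a candidate of weight at most $t$.

Hence every conjecture has weight at most $t$. It uses only actions and probabilities of $U$, and there are at most $t$ of each. There are $2^{O(t\log t)}$ such LPTSes, and none is conjectured twice. ∎

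### C. Proof of Theorem 2

**The targets.** Read $x\in\{0,1\}^k$ as the table of a function $\sigma_x:\mathbb Z_q\to\mathbb Z_q$. The states of $U_x$ are the triples $(i,u,v)\in\mathbb Z_q\times\{0,1\}^2$, and the start state is $(0,0,0)$. All transitions have probability $1$.

| Action | Successor of $(i,u,v)$ |
|---|---|
| $\mathsf{next}$ | $(i+1,u,v)$ |
| $\mathsf{home}$ | $(0,u,v)$ |
| $\mathsf{look}$ | $(\sigma_x(i),u,v)$ |
| $\mathsf{flip}$ | $(i,1-u,v)$ if $i=0$, and $(i,u,v)$ otherwise |
| $\mathsf{save}$ | $(i,0,u\vee v)$ |
| $\mathsf{zero}$ | $(0,0,0)$, enabled only if $v=0$ |
| $\mathsf{one}$ | $(0,0,0)$, enabled only if $v=1$ |

We identify a word with the corresponding path, with all probabilities $1$. If $U_x$ can execute the word, the path has an execution mapping to $U_x$.

For each affine function $g:\mathbb F_2^k\to\mathbb F_2$ there is a word $W_g$ of length $O(qk)$ that takes $(0,u,v)$ to $(0,u\oplus g(x),v)$ in every $U_x$. By concatenation, it suffices to treat the constant $1$ and the single bits of $x$. For the constant, use $\mathsf{flip}$. For bit $b$ of $\sigma_x(j)$, use the following word.

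1. Begin with $\mathsf{next}^j\,\mathsf{look}$.
2. For $e=0,\dots,q-1$, append $\mathsf{flip}$ if bit $b$ of $(-e\bmod q)$ is $1$, and then append $\mathsf{next}$ in either case.
3. End with $\mathsf{home}$.

At stage $e$ the first coordinate is $\sigma_x(j)+e$. So only the stage with $-e\equiv\sigma_x(j)$ can change $u$, as required.

Consequently $W_g\,\mathsf{save}\,\mathsf{zero}$ is executable iff $g(x)=0$. Similarly, $W_{g_1}\mathsf{save}\cdots W_{g_j}\mathsf{save}\,\mathsf{one}$ is executable iff some $g_i(x)=1$. Both return to the start state, so such words can be concatenated.

Words of the second kind can express that $x$ does not have a given prefix. A lexicographic interval $I\subseteq\{0,1\}^k$ is a union of at most $2k$ sets defined by a prefix. So there is a word $W_I$ of length $\mathit{poly}(k)$ that $U_x$ can execute iff $x\notin I$.

**Negative trees.** Let a conjecture $H$ have $h$ states. A *run* on $a_1\cdots a_j$ is a sequence $p_0=s_H^0,p_1,\dots,p_j$, together with transitions $p_{i-1}\xrightarrow{a_i}\mu_i$ such that $\mu_i(p_i)\ge1/h$. If $H$ simulates a word, it has a run on it. Indeed, all states in the support of a matching transition simulate the rest of the word, and we can move to the most probable one.

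A run gives two trees of width one. Its *full tree* copies each $\mu_i$, continues from $p_i$, and makes the other successors leaves. This tree has an execution mapping to $H$. Its *thin tree* continues with probability exactly $1/h$ at each step and otherwise goes to a leaf. This tree is simulated by $H$ and has size polynomial in $j$ and $\log h$. Since all distributions of $U_x$ are point masses, $U_x$ simulates either tree iff it can execute the word.

In both parts below, the teacher keeps a set $V$ of indices, initially $\{0,1\}^k$, for which all its answers are correct. At the end of the stated period $V$ is non-empty. The learner is deterministic, so the same exchange occurs when any remaining $U_x$ is fixed as the target from the outset. Afterwards the teacher answers using Lemma 1(c).

**Part (a).** Let $w=1$. In round $i\le k$, take a word that is executable iff $x_i=0$. If $H$ does not simulate it, return it as a positive counterexample and fix $x_i=0$. Otherwise return the full tree of a run on it and fix $x_i=1$. This lasts $k$ rounds.

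Let $w\ge2$. While $|V|\ge2w$, split $\{0,1\}^k$ into $w$ non-empty intervals, each containing at most $\lceil|V|/w\rceil$ members of $V$. If $H$ fails to simulate $W_I$ for one of these intervals $I$, return $W_I$ and remove $I$ from $V$. Otherwise join at the root the full trees of runs on all $w$ words. The result has width $w$ and an execution mapping to $H$, and no $U_x$ simulates it. Return it and leave $V$ unchanged.

Each round keeps a fraction at least $1-\frac3{2w}\ge2^{-4/w}$ of $V$. So the number of rounds is at least

$$\frac w4\,(k-1-\log_2w)\ge\frac{wk}{16}.$$

**Part (b).** For $y\in\mathbb F_2^k$, write $W_y$ for the word of the function $x\mapsto\langle y,x\rangle$, and put

$$G(y,y')=W_y\,W_{y'}\,\mathsf{save}\,\mathsf{zero}.$$

This block is executable iff $\langle y\oplus y',x\rangle=0$. Hence every $U_x$ executes all the words

$$G(y_1,y_1)\cdots G(y_k,y_k). \tag{2}$$

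In $2^{k/8}$ steps the learner makes at most $2^{k/8}$ conjectures, each with $h\le2^{k/8}$ states. If a conjecture fails to simulate some word (2), the teacher returns that word, and $V$ is unchanged.

Otherwise, fix a run for each of the $2^{k^2}$ tuples $(y_1,\dots,y_k)$. In each block, record the state after the first $W_{y_j}$ and the state at the end of the block. Some record is shared by at least $2^{k^2}/h^{2k}\ge2^{3k^2/4}$ tuples. Let $Y_j$ be the set of $j$-th entries of these tuples. Then $\sum_j\log_2|Y_j|\ge3k^2/4$, and each summand is at most $k$. So at least $k/2$ indices $j$ have $|Y_j|\ge2^{k/2}$.

Go through $k/2$ of these indices. At each, choose $y_j,y_j'\in Y_j$ such that $y_j\oplus y_j'$ lies outside the span of the differences chosen earlier. This is possible because that span has fewer than $2^{k/2}$ elements, so $Y_j$ is not contained in one of its cosets. At every other index choose any $y_j=y_j'\in Y_j$.

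Splicing the runs at the recorded states gives a run on $G(y_1,y_1')\cdots G(y_k,y_k')$. This word imposes $k/2$ independent linear equations on $x$, so exactly $2^{k/2}$ of the targets execute it. The teacher removes those from $V$. It returns the full tree of the run if it is to be friendly, and the thin tree if its counterexamples are to be small.

In total, at most $2^{k/8}\cdot2^{k/2}<2^k$ indices are removed. ∎

### D. Running Time in Theorem 3

Throughout the run $B<2\|U\|$, and line 11 is executed fewer than $4\|U\|$ times. Let $c$ be the largest support size of a test in $F$, and let $J=|F|+1$. The estimates below use only the safeguards, so they hold in every phase.

**Queries are well formed.** A call of Saturate starts from the distribution of a test in $F$, or from a distribution returned earlier in the phase. So $\nu$ and $\gamma$ always have values in $\frac1{dE}\mathbb Z$. Since $E\le K$, we have $\gamma(X)\ge1/(dK)$ in step 2. For the same reason, $\rho(r)\ge1/K$ in every descent.

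**Queries add little to $F$.** Each stored witness is obtained in at most two steps from the trivial context or from a witness stored earlier in the phase. A phase stores at most $B(B+1)$ witnesses, so every context has $O(B^2)$ steps. Each step contributes one test, and the term placed in the hole has at most one test outside $F$. Hence every membership query $X$ has the following properties.

- $\mathit{sub}(X)$ contains $O(B^2)$ tests outside $F$.
- Its supports have size at most $c+2B+1$. Indeed, Saturate starts with at most $\max(c,B)$ sets, adds at most $B$, and tries one more at a time. It returns a distribution on at most $B$ sets.
- Its probabilities are multiples of $1/(2dEK^2J)$.

**Growth of $F$.** Consider an execution of line 11. If $X$ is a counterexample, each of $|F|$, $c$ and $\log_2d$ grows by at most $\ell$.

Suppose instead that $X$ is an earlier membership query. When it was asked, $F$ was a subset of the present $F$, the number $d$ divided the present $d$, and $B$ was no larger. So $|F|$ grows by $O(B^2)$, $c$ grows by at most $2B+1$, and $\log_2d$ grows by at most $3B+1+\log_2J$.

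All these increases are additive. Thus $|F|$, $c$ and $\log d$, and with them the size of every query, stay polynomial in $\|U\|$ and $\ell$.

**Number of operations.** A call of Build makes at most $B+B|F|$ calls of Extract. In each, Saturate performs at most $B\max(c,B)$ iterations, and an iteration asks $O(|F|+\log(2dK))$ queries. The greedy pass asks $|F|$ more. Line 5 asks at most $BJ$ queries.

So there are polynomially many samples, each of polynomial size. Each $H$ also has polynomial size, and line 6 takes polynomial time by Lemma 1(a). ∎
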